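\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lk}{\operatorname{\ell{\it k}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\sm}{\smallsetminus}

\title{Concordances to prime hyperbolic virtual links with prescribed invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K12, Secondary: 57K10, 57K32}
\keywords{virtual link, ribbon concordance, prime link, hyperbolic link, generalized Alexander polynomial, Vassiliev invariant, Seifert surface.}

\begin{document}

\begin{abstract}
Chrisman proved that every virtual knot is concordant to a prime hyperbolic virtual knot and to a prime satellite virtual knot. He left open whether the generalized Alexander polynomial can be preserved. We show that it can, for links with any number of components and in every virtual genus at least that of the given link. The concordance is ribbon and invertible, and it also preserves twisted homology and all Vassiliev invariants up to any given order. In the hyperbolic case one birth and one saddle suffice, and the volume can be made arbitrarily large. Primeness holds in a quantitative form: every essential vertical annulus meets the new link as many times as we please. We also extend to thickened surfaces the theorems of Friedl and Myers on Seifert matrices and Seifert surfaces, which answers a second question of Chrisman. Finally, if the virtual genus is allowed to rise by one, the group of the link can itself be preserved.
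\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The concordance class of a knot in $S^3$ says little about its geometry. Every class contains a prime knot (Kirby--Lickorish \cite{KL}), a prime satellite knot (Livingston \cite{Liv}) and a hyperbolic knot (Myers \cite{My83}). Much of the algebra can be held fixed while the geometry changes. Kawauchi's imitation theory \cite{Kaw1,Kaw2} replaces a link in a compact $3$-manifold by a hyperbolic link of large volume with the same twisted homology. Silver--Whitten \cite{SWh} found hyperbolic knots of large volume that are ribbon concordant to a given knot and share its Alexander invariant. Kalfagianni \cite{Kal} constructed hyperbolic knots of large volume with trivial Alexander polynomial and trivial Vassiliev invariants up to a given order. Friedl \cite{Fri} realized every $S$-equivalence class by a hyperbolic knot. Myers \cite{My19} showed that every Seifert surface of a knot, other than a disc, is concordant to one whose boundary is hyperbolic of large volume.

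Concordance was extended to virtual knots by Turaev \cite{Tur} and Kauffman \cite{KauC}. Chrisman \cite[Theorems 1--3]{Chr} proved that every virtual knot is concordant to a prime satellite knot and to a prime hyperbolic knot of the same virtual genus. For almost classical knots he also preserved the Alexander polynomial. The difficulty is that a hyperbolic virtual knot can be composite \cite[Example 4.3]{Chr}. For the same reason imitation theory, although it applies to thickened surfaces, does not by itself yield prime virtual knots.

Two problems from \cite[Section 6]{Chr} are the starting point here. The first is to preserve the generalized Alexander polynomial, which is defined for all virtual knots and which the construction of \cite{Chr} can change. The second is to decide how far the theorems of Friedl and Myers hold for almost classical knots. We solve both problems, and do so for links.

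\subsection{Main Results}
Throughout, $I=[0,1]$ and $\Sigma$ is a closed connected oriented surface. We write $\Sigma_1=\Sigma\times\{1\}$. Links are smooth, oriented and nonempty, and $E(L)$ is the exterior of $L$ in $\Sigma\times I$. The virtual genus of a virtual link $\upsilon$ is denoted $g(\upsilon)$.

A \emph{spanning annulus} is a properly embedded annulus in $\Sigma\times I$ that has a boundary curve on each boundary component and is not null-homotopic. Up to isotopy these are the annuli $\sigma\times I$ with $\sigma\subset\Sigma$ essential \cite{Wal}. The \emph{width} $w(L)$ is the least number of points in which a spanning annulus meets $L$ transversely. If $\Sigma=S^2$, we put $w(L)=\infty$. Destabilizations and decompositions take place along annuli that meet $L$ at most twice, so width measures how far $L$ is from admitting one along an essential annulus.

\begin{definition}[Replica]\label{defn_replica}
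Let $L,L'\subset\Sigma\times I$ be links. We call $L'$ an \emph{$n$-replica} of $L$ if the following hold.
\begin{itemize}
\item[(R1)] There is a concordance $C\subset(\Sigma\times I)\times I$ from $L$ to $L'$ that is \emph{ribbon} (it has only births and saddles) and \emph{invertible} ($C$ followed by its mirror image is isotopic rel boundary to a product).
\item[(R2)] There is a map $E(L')\to E(L)$ that is the identity on $\partial(\Sigma\times I)$, takes oriented meridians to oriented meridians, and induces isomorphisms on homology with coefficients in every local system on $E(L)$.
\item[(R3)] Every Vassiliev invariant of order at most $n$ has the same value on $L$ and $L'$.
\end{itemize}
\end{definition}

The relation is transitive. By Proposition \ref{prop_alex}, a replica of $L$ has the same generalized Alexander module as $L$, and hence the same generalized Alexander polynomial. If $L$ is almost classical, the replica also has the same Alexander polynomial. In the four theorems below, $n\ge2$ is an arbitrary integer.

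\begin{thm}\label{thm_A}
Every link $L\subset\Sigma\times I$ has an $n$-replica that is a minimal representative of a prime hyperbolic virtual link, and whose volume and width exceed $n$. The concordance has one birth and one saddle.

In particular, for every virtual link $\upsilon$ and every $g\ge g(\upsilon)$, infinitely many prime hyperbolic virtual links of virtual genus $g$ are concordant to $\upsilon$ and have the same generalized Alexander polynomial as $\upsilon$.
\end{thm}

\begin{thm}\label{thm_B}
Every link $L\subset\Sigma\times I$ has an $n$-replica that is a minimal representative of a prime satellite virtual link, and whose width exceeds $n$. The companion torus is essential.
\end{thm}

\begin{thm}\label{thm_C}
Let $F\subset\Sigma\times I$ be a connected Seifert surface for a link $L$, with $\chi(F)<0$. Then $F$ is concordant to a Seifert surface $F'$ with the same Seifert matrices $V^+$ and $V^-$, such that $\partial F'$ is an $n$-replica of $L$, is a minimal representative of a prime hyperbolic virtual link, and has volume and width exceeding $n$.
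\end{thm}

\begin{thm}\label{thm_D}
Let $\upsilon$ be a virtual link and let $g>g(\upsilon)$. Then $\upsilon$ is concordant, by one birth and one saddle, to a prime hyperbolic virtual link $\upsilon'$ of virtual genus $g$ whose volume and width exceed $n$, and such that:
\begin{enumerate}
\item the groups of $\upsilon$ and $\upsilon'$ are isomorphic by a map taking meridians to meridians,
\item their generalized Alexander modules are isomorphic, and
\item their Vassiliev invariants of order at most $n$ agree.
\end{enumerate}
\end{thm}

Theorems \ref{thm_A} and \ref{thm_B} contain the three main theorems of \cite{Chr} and solve the first problem. Theorem \ref{thm_C} solves the second. Theorem \ref{thm_A} also determines the virtual genera of the prime hyperbolic links in a concordance class: every integer occurs, starting from the least virtual genus in the class. Theorem \ref{thm_D} has no classical counterpart. For example, it gives prime hyperbolic slice virtual knots with infinite cyclic group in every positive genus. Its hypothesis $g>g(\upsilon)$ cannot be dropped, since no hyperbolic knot in $S^3$ has infinite cyclic group.

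For $\Sigma=S^2$, Theorems \ref{thm_A} and \ref{thm_C} are close to the classical results quoted above. In any genus, hyperbolicity, large volume and (R2) are features of Kawauchi's imitations. The contribution here is to obtain them together with primeness, large width, (R1) and (R3), and to preserve the group in Theorem \ref{thm_D}.

The proofs use band sums in place of the tangle replacements of \cite{Chr}. Section \ref{sec_null} shows that a band sum with a trivial circle satisfies (R1) and (R2) if the core of the band is homotopically trivial. In Section \ref{sec_hyp}, a theorem of Myers \cite{My93} supplies a core that makes the sum hyperbolic, and an induction supplies (R3). We then twist along annuli whose boundary curves fill $\Sigma$. Every spanning annulus must cross these curves, and an area estimate forces it to meet the twisted link many times. This proves Theorem \ref{thm_A}. Annulus twists go back to Osoinach \cite{Oso}, and Baker--Gordon--Luecke \cite{BGL} used them in a similar spirit to raise bridge numbers. Theorems \ref{thm_B}, \ref{thm_C} and \ref{thm_D} are proved in Sections \ref{sec_sat}, \ref{sec_seif} and \ref{sec_group}.

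\subsection{Virtual links and concordance}
A virtual link \cite{KauV} may be viewed as a link in a thickened surface, up to isotopy, orientation preserving diffeomorphism of the surface, and stabilization \cite{CKS}. By Kuperberg \cite{Kup}, it has a unique representative that admits no nontrivial destabilization. This representative is called \emph{minimal}, and it realizes the virtual genus. A virtual link $\upsilon$ has a representative on a connected surface of every genus $g\ge g(\upsilon)$. It is \emph{almost classical} if it has a null-homologous representative.

Two virtual links are \emph{concordant} if their diagrams are related by extended Reidemeister moves, births, saddles and deaths that trace out one annulus for each component. A concordance in $(\Sigma\times I)\times I$ is a special case.

Put $M=\Sigma\times I$ if $\Sigma\neq S^2$. If $\Sigma=S^2$, let $M$ be the $3$-sphere obtained by capping off $\Sigma\times I$. In that case the discs, bands, homotopies of arcs and isotopies of links used below miss two points by general position, so they may be taken in $S^2\times I$. For a subcomplex $T$ of a $3$-manifold $X$, we write $N(T)$ for a regular neighborhood and $E_X(T)$ for the exterior.

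A link $L$ is \emph{hyperbolic} if $E_M(L)$, with its boundary tori removed, has a complete hyperbolic metric of finite volume with totally geodesic boundary. The volume and width of a virtual link are those of its minimal representative (see \cite{AEG} for volume). A \emph{satellite} of $L$ is obtained by replacing a component $K$ with a knot in $N(K)$ that does not lie in a ball in $N(K)$ \cite{SWi}.

\subsection{Prime virtual links}
A nontrivial virtual link $\upsilon$ is \emph{prime} if, whenever a diagram of $\upsilon$ is a connected sum of two diagrams, one of them represents the unknot and the other represents $\upsilon$. An annulus is \emph{vertical} if it is isotopic to $\sigma\times I$ for a simple closed curve $\sigma$. For knots, the following criterion comes from Matveev \cite[Lemma 5]{Mat}; see \cite[Theorems 2.7 and 2.9]{Chr}. For links, it is contained in Kindred's theorem that a nonsplit virtual link is prime exactly when its minimal representative is pairwise prime \cite{Kin}.

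\begin{theorem}[Matveev, Kindred]\label{thm_mk}
Let $L\subset\Sigma\times I$ be the minimal representative of a nontrivial nonsplit virtual link $\upsilon$. Suppose that no vertical annulus meets $L$ exactly once. Suppose also that each separating vertical annulus meeting $L$ exactly twice cuts off a ball in which $L$ is one unknotted arc. Then $\upsilon$ is prime.
\end{theorem}

\begin{lemma}\label{lemma_prime}
If $E_M(L)$ is irreducible, $\partial$-irreducible and anannular, and $w(L)\ge3$, then $L$ is a minimal representative of a prime virtual link.
\end{lemma}

\begin{proof}
Let $A$ be a vertical annulus meeting $L$ in at most two points. It is not a spanning annulus, so we may write $A=\partial\Delta\times I$ for a disc $\Delta\subset\Sigma$. Thus $|A\cap L|$ is $0$ or $2$. Let $S$ be the sphere $\partial(\Delta\times I)$, pushed into the interior of $M$. When $\Sigma=S^2$ there are two choices of $\Delta$, and the assertions below hold for one of them.

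If $A\cap L=\emptyset$, irreducibility shows that $\Delta\times I$ misses $L$. Hence $L$ is nonsplit and minimal. If $|A\cap L|=2$, then $S\cap E_M(L)$ is an annulus whose core is a meridian. It is incompressible, so it is parallel into $\partial N(L)$. The region of parallelism misses $\partial M$. Therefore $L\cap(\Delta\times I)$ is one unknotted arc. Finally, $L$ is not the unknot because $E_M(L)$ is $\partial$-irreducible. Now apply Theorem \ref{thm_mk}.
\end{proof}

\section{Null band sums}\label{sec_null}

This section describes the operation that produces replicas. Section \ref{sec_null_conc} establishes (R1) and (R2). Section \ref{sec_null_alex} deduces that Alexander invariants are preserved, and Section \ref{sec_null_vass} gives a criterion for (R3).

\subsection{Band sums and concordance}\label{sec_null_conc}
Let $T$ be a compact oriented $1$-manifold, properly embedded in a compact connected oriented $3$-manifold $X$. Let $D$ be a union of disjoint discs $D_1,\ldots,D_k$ in $\operatorname{int}X\sm T$, and let $O=\partial D$. Choose disjoint thin bands $b_i$ from $T$ to $\partial D_i$ that meet $T\cup O$ only in their ends and respect orientations. The bands may pass through $D$. Surgery on $T\cup O$ along the bands gives a \emph{band sum} $T'$ of $T$. We regard the core $\beta_i$ of $b_i$ as a proper arc in $E_X(T\cup O)$.

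A band sum is always homotopic to $T$ rel boundary. If the cores miss $D$, then the sets $b_i\cup D_i$ are disjoint embedded discs. In this case $T'$ is isotopic to $T$, however the bands are twisted.

\begin{definition}[Null band sum]
A band sum is \emph{null} if each $\beta_i$ is homotopic in $E_X(T\cup O)$, rel endpoints, to an arc $\beta_i^0$ that misses $D$.
\end{definition}

\begin{proposition}\label{prop_null}
A null band sum $L'$ of a link $L\subset\Sigma\times I$, formed with $k$ bands, satisfies \textup{(R1)} and \textup{(R2)}. The concordance has $k$ births and $k$ saddles.
\end{proposition}

\begin{proof}
Let $C$ be the ribbon concordance that starts at $L$, has the discs $D_i$ at time $1/3$, and has the bands $b_i$ at time $2/3$.

The union of $C$ and its mirror image is obtained from $L\times[0,2]$ and the spheres $\partial(D_i\times[\frac13,\frac53])$ by surgery along the $1$-handles $b_i\times[\frac23,\frac43]$ (compare \cite{Zem}). In a $4$-manifold, homotopic systems of arcs are isotopic. Moreover, a $1$-handle that respects orientations is determined up to isotopy by its core \cite{Boy}. We may therefore assume that the $b_i$ run along disjoint arcs $\beta_i^0$ missing $D$. The sets $D_i\times[\frac13,\frac53]\cup b_i\times[\frac23,\frac43]$ are then disjoint $3$-balls, and they guide an isotopy to $L\times[0,2]$. This proves (R1).

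Let $W$ be the exterior of $C$. It is built from $E(L)\times I$ by attaching a $1$-handle for each birth and a $2$-handle for each saddle \cite[Section 6.2]{GS}. Once the $1$-handles are attached, the fundamental group is
\[
\pi_1E(L\cup O)=\pi_1E(L)*\langle x_1,\ldots,x_k\rangle,
\]
where $x_i$ is a meridian of $\partial D_i$. The $i$-th attaching circle consists of a meridian of $L$ and a meridian of $\partial D_i$, joined along $\beta_i$. Its free homotopy class is unchanged if $\beta_i$ is replaced by $\beta_i^0$. The circle then meets $D_i$ once and misses the other discs, so it represents $g_ix_i^{\pm1}$ with $g_i\in\pi_1E(L)$. Up to homotopy, the $2$-cells thus cancel the $1$-cells. Hence $E(L)\hookrightarrow W$ is a homotopy equivalence.

Write $\partial W=E(L')\cup\partial_-W$, where $\partial_-W=E(L)\cup(\partial E(L)\times I)$. Then $W$ deformation retracts to $\partial_-W$, which in turn deformation retracts to $E(L)$. Let $r\colon W\to E(L)$ be the resulting map. For every local system $\mathcal L$ on $W$, duality gives
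\[
H_i(W,E(L');\mathcal L)\cong H^{4-i}(W,\partial_-W;\mathcal L)=0.
\]
So the restriction of $r$ to $E(L')$ is a map as in (R2).
\end{proof}

\subsection{Alexander invariants}\label{sec_null_alex}
Let $\Lambda=\mathbb Z[s^{\pm1},t^{\pm1}]$. Take a diagram of $\upsilon$ in which every component has an undercrossing. The \emph{generalized Alexander module} $\A(\upsilon)$ is the $\Lambda$-module with one generator for each edge between consecutive classical crossings, and two relations for each classical crossing \cite{KR,Saw,SWa}. At a crossing of sign $\varepsilon$, let $a,b$ be the incoming under and over edges, and let $a',b'$ be the outgoing ones. The relations are
\begin{equation}\label{eq_biq}
a'=t^{\varepsilon}a+\bigl(1-(st)^{\varepsilon}\bigr)b,\qquad b'=s^{\varepsilon}b.
\end{equation}
The determinant of this square presentation, up to units of $\Lambda$, is the \emph{generalized Alexander polynomial}. It generates the zeroth elementary ideal, so it depends only on the module. Setting $s=1$ gives the Alexander module of the group $G_\upsilon$. For an almost classical link, the first elementary ideal of the latter module is generated by the Alexander polynomial \cite[Corollary 7.3]{BGH}.

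Let $L\subset\Sigma\times I$ represent $\upsilon$. Give a path in $E(L)$ the weight $t$ each time it passes under $L$ from left to right, and the weight $s$ each time it passes over $L$ from right to left. Passages in the opposite directions get the inverse weights. The product of the weights defines a homomorphism $\phi_L\colon H_1(E(L))\to\langle s,t\rangle$, and so a local system $\Lambda_L$. Each meridian, suitably oriented, is sent to $st$. A loop $\gamma\subset\Sigma_1$ is sent to $s^{\gamma\cdot[L]}$, where $[L]\in H_1(\Sigma)$. These values determine $\phi_L$.

The next lemma is a form of known descriptions of the generalized Alexander polynomial; see \cite{CSW,BC}. We include a proof in order to fix conventions.

\begin{lemma}\label{lemma_module}
$\A(\upsilon)\cong H_1(E(L),\Sigma_1;\Lambda_L)$.
\end{lemma}

\begin{proof}
For an edge $e$ of the diagram on $\Sigma$, let $x_e$ be the path that descends from $\Sigma_1$ on the left of $e$, passes under $e$, and returns to $\Sigma_1$. As in the usual derivation of the Wirtinger presentation, $E(L)$ is built from $\Sigma_1$, up to homotopy, with these $1$-cells and with two $2$-cells for each crossing. One $2$-cell slides $x_b$ along the overpass to $x_{b'}$. The other lies beneath the crossing. Lift each $x_e$ to the cover defined by $\phi_L$ so that it starts on the base sheet.

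Sliding along the overpass carries the initial point over the under strand, which gives $x_{b'}=s^\varepsilon x_b$. For the second cell, draw both strands pointing upward, and compare the two ways of passing beneath the crossing from the left region to the right region. This gives
\[
x_b+tx_a=x_{a'}+tx_{b'}\quad(\varepsilon=1),\qquad x_a+tx_b=x_{b'}+tx_{a'}\quad(\varepsilon=-1).
\]
Substituting $x_{b'}=s^\varepsilon x_b$ yields \eqref{eq_biq}.
\end{proof}

\begin{proposition}\label{prop_alex}
If $L'$ is a replica of $L$, then their generalized Alexander modules are isomorphic.
\end{proposition}

\begin{proof}
Let $f$ be the map in (R2). By (R1), $[L']=[L]$ in $H_1(\Sigma)$. Thus $\phi_{L'}$ and $\phi_L\circ f_*$ agree on meridians and on $H_1(\Sigma_1)$, so they are equal. By the five lemma, $f$ induces an isomorphism $H_1(E(L'),\Sigma_1;\Lambda_{L'})\to H_1(E(L),\Sigma_1;\Lambda_L)$. Apply Lemma \ref{lemma_module}.
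\end{proof}

\subsection{Vassiliev invariants}\label{sec_null_vass}
An invariant of links in $\Sigma\times I$, with values in an abelian group, is a \emph{Vassiliev invariant of order at most $n$} if its alternating sum over the subsets of any $n+1$ crossing changes is zero. Vassiliev invariants of virtual links in the sense of \cite{KauV} restrict to such invariants.

Let $\mathcal B_1,\ldots,\mathcal B_n$ be finite, possibly empty, families of crossing changes of a $1$-manifold $T'\subset X$. We require all the crossing changes to take place in pairwise disjoint balls. For $\mathcal I\subset\{1,\ldots,n\}$, let $T'_{\mathcal I}$ be the result of making the changes in the families $\mathcal B_i$, $i\in\mathcal I$. We say that $T'$ is \emph{$n$-similar} to $T$ if the families can be chosen so that $T'_{\mathcal I}$ is isotopic to $T$ rel boundary for every $\mathcal I\neq\emptyset$. The condition is vacuous for $n=0$. The following observation is due to Gusarov \cite{Gus} and Ohyama \cite{Ohy}.

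\begin{lemma}\label{lemma_vass}
Let $v$ be a Vassiliev invariant of order at most $n$, and take $n+1$ families of crossing changes of a link $L'$. If $v(L'_{\mathcal I})$ has the same value for all $\mathcal I\ne\emptyset$, then $v(L')$ has this value too. In particular, $(n+1)$-similarity implies \textup{(R3)}.
\end{lemma}

\begin{proof}
Make the changes in each family one at a time. Then $\sum_{\mathcal I}(-1)^{|\mathcal I|}v(L'_{\mathcal I})$ telescopes into alternating sums over $n+1$ single crossing changes, one from each family. Hence it is zero.
\end{proof}

\begin{lemma}\label{lemma_similar}
Let $T'$ be a band sum of $T$ with one band. If the core $\beta$ is $n$-similar in $E_X(T\cup O)$ to an arc $\beta_0$ that misses $D$, then $T'$ is $(n+1)$-similar to $T$.
\end{lemma}

\begin{proof}
By an isotopy of $E_X(T\cup O)$ fixed on the boundary, shrink the balls containing the crossing changes of $\beta$ until they miss $D$. Then make $\beta$ transverse to $D$. Passing the band through itself in one of these balls takes four crossing changes of $T'$. This defines $n$ families for $T'$.

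For the last family, join the points of $\beta\cap D$ to $O$ by disjoint arcs in $D$ that avoid the end of the band. Push $O$ along each arc and across the band. Each push takes two crossing changes.

If the last family is used, $O$ becomes the boundary of a subdisc of $D$ whose interior misses the band. This is so whichever of the other families are used. If the last family is not used but some other family is, the core becomes isotopic to $\beta_0$. In both cases the resulting band sum is isotopic to $T$.
\end{proof}

\section{Prime hyperbolic virtual links}\label{sec_hyp}

Here we prove Theorem \ref{thm_A}. Section \ref{sec_exc} collects the results on $3$-manifolds that will be needed. Section \ref{sec_exc_band} constructs hyperbolic null band sums, and Section \ref{sec_twist} raises their volume and width. The proof is completed in Section \ref{sec_proof_A}.

\subsection{Excellent manifolds}\label{sec_exc}
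A compact connected orientable $3$-manifold with nonempty boundary is \emph{excellent} if it is irreducible, $\partial$-irreducible, atoroidal and anannular, and is not a ball. By Thurston \cite{Thu}, this is equivalent to being hyperbolic with totally geodesic boundary, once the boundary tori are removed. A proper $1$-manifold is \emph{excellent} if its exterior is.

Call $(X,T)$ \emph{admissible} if $T\ne\emptyset$ and every sphere in $\partial X$ meets $T$ at least twice. In this case $\partial E_X(T)$ contains no sphere, and no meridian of $T$ bounds a disc in $\partial E_X(T)$. Indeed, such a sphere or disc would be a tree of punctured spheres joined by tubes, and a leaf of the tree would violate admissibility.

\begin{theorem}[Myers {\cite[Theorem 1.1]{My93}}]\label{thm_myers}
If $(X,T)$ is admissible, then $T$ is homotopic rel boundary to an excellent $1$-manifold.
\end{theorem}

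We use the following special case of Myers' gluing lemma.

\begin{lemma}[Myers {\cite[Lemma 2.1]{My93}}]\label{lemma_glue}
Let $S$ be a connected two-sided proper surface in a compact orientable $3$-manifold $Z$, with $\chi(S)<0$. Suppose that splitting $Z$ along $S$ gives an excellent manifold $Y$, and that the boundary curves of the two copies of $S$ are essential in $\partial Y$. Then $Z$ is excellent.
\end{lemma}

The next theorem follows from the case of torus boundary by doubling along the boundary components of higher genus. Its last statement holds because a hyperbolic manifold with $k$ cusps has volume at least $kv_3$, where $v_3>1$ \cite{Ada}.

\begin{theorem}[Thurston \cite{ThuN}, Adams \cite{Ada}]\label{thm_fill}
Let $Z$ be excellent, and let $\Theta_1,\ldots,\Theta_k$ be tori in $\partial Z$ whose union is not all of $\partial Z$. After excluding finitely many slopes on each $\Theta_j$, every Dehn filling along $\Theta_1,\ldots,\Theta_k$ is excellent. As all the slopes tend to infinity, the volumes tend to $\operatorname{vol}(Z)$. Moreover, $\operatorname{vol}(Z)>k$.
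\end{theorem}

\begin{theorem}[Agol {\cite[Theorem 5.1]{Ago}}, Lackenby \cite{Lac}]\label{thm_area}
Let $Z$ be excellent with boundary a union of tori. Fix an embedded horocusp at one torus $\Theta$, and measure the lengths of slopes on its Euclidean boundary. Let $S\subset Z$ be a connected, two-sided, incompressible and $\partial$-incompressible surface with $\chi(S)<0$. If $S$ has $p$ boundary curves on $\Theta$, of slope $r$, then $p\cdot\operatorname{len}(r)\le6|\chi(S)|$.
\end{theorem}

Here $S$ may also have boundary on other tori; the proof in \cite{Ago} counts just those punctures that map into the chosen horocusp.

\subsection{Excellent band sums}\label{sec_exc_band}

\begin{lemma}\label{lemma_band}
Let $(X,T)$ be admissible. Let $T'$ be a band sum with one band $b$, whose core $\beta$ is excellent in $E_X(T\cup O)$. Let $T'_q$ be the band sum obtained by adding $q$ full twists to $b$. Then $T'_q$ is excellent for all but finitely many $q$.
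\end{lemma}

\begin{proof}
Let $c$ be a small circle around the band. It bounds a disc that meets $b$ in a cocore arc and meets $T'$ twice. This disc gives a pair of pants $P$ in $Z=E_X(T'\cup c)$. A regular neighborhood of the union of $T'$ and the disc is also a regular neighborhood of $T\cup\beta\cup O$. Hence splitting $Z$ along $P$ gives the excellent manifold $Y=E_X(T\cup\beta\cup O)$.

The boundary curves of the two copies of $P$ are meridians of $T$, of $O$ and of $\beta$. By admissibility, they are all essential in $\partial Y$. So $Z$ is excellent by Lemma \ref{lemma_glue}. The manifold $E_X(T'_q)$ is the filling of $Z$ along the slope $-1/q$ on $\partial N(c)$, and Theorem \ref{thm_fill} applies.
\end{proof}

\begin{lemma}\label{lemma_arc}
Let $\alpha$ be a proper arc in $X$, where $\partial X$ contains no sphere. For every $n\ge0$ there is an excellent arc that is $n$-similar to $\alpha$ and homotopic to $\alpha$ rel endpoints.
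\end{lemma}

\begin{proof}
We induct on $n$, for all pairs $(X,\alpha)$ at once. The case $n=0$ is Theorem \ref{thm_myers}. Assume the statement for $n$. Choose a disc $D\subset\operatorname{int}X\sm\alpha$, and an arc $\beta_0$ from $\alpha$ to $O=\partial D$ whose interior misses $\alpha\cup D$. The boundary of $E_X(\alpha\cup O)$ contains no sphere. So this manifold contains an excellent arc $\beta$ that is $n$-similar and homotopic to $\beta_0$.

By Lemma \ref{lemma_band}, a suitably twisted band along $\beta$ gives an excellent band sum of $\alpha$. This band sum is homotopic to $\alpha$ rel endpoints, and it is $(n+1)$-similar to $\alpha$ by Lemma \ref{lemma_similar}.
\end{proof}

\begin{proposition}\label{prop_exc}
Let $(X,T)$ be admissible and let $n\ge0$. Choose a disc $D\subset\operatorname{int}X\sm T$, and an arc $\beta_0$ from $T$ to $O=\partial D$ whose interior misses $T\cup D$. Then $T$ has an excellent null band sum $T'$ with one band, whose core is homotopic and $(n+1)$-similar to $\beta_0$ in $E_X(T\cup O)$. In particular, $T'$ is $(n+1)$-similar to $T$.
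\end{proposition}

\begin{proof}
Apply Lemma \ref{lemma_arc} to $\beta_0\subset E_X(T\cup O)$, and then apply Lemmas \ref{lemma_band} and \ref{lemma_similar}.
\end{proof}

\subsection{Annulus twists and width}\label{sec_twist}
Fix $n\ge2$. Choose simple closed curves $\gamma_1,\ldots,\gamma_m$ on $\Sigma$, with $m\ge n$, such that every essential simple closed curve on $\Sigma$ has nonzero geometric intersection number with some $\gamma_i$. Repetitions are allowed, and there is no condition if $\Sigma=S^2$. Choose disjoint closed intervals $I_i\subset(0,\frac14)$, and put
\[
R=\bigcup_{i=1}^m\gamma_i\times I_i,\qquad J=\partial R,\qquad X_J=E_M(J).
\]
Let $\tau\colon X_J\to X_J$ be the product of the Dehn twists along the $m$ annuli $R\cap X_J$. It is supported near $R$, so it is the identity on $\Sigma\times[\frac14,1]$. This notation is kept for the rest of the paper.

\begin{proposition}\label{prop_twist}
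Let $L^*$ be a link that is excellent in $X_J$. For all large $q$, the link $L_q=\tau^q(L^*)\subset M$ is hyperbolic and has volume and width exceeding $n$. It is a minimal representative of a prime virtual link.
\end{proposition}

\begin{proof}
Let $Z=E_{X_J}(L^*)$, and let $\Theta_1,\ldots,\Theta_{2m}$ be the components of $\partial N(J)$. On $\Theta_j$, let $\mu_j$ be the meridian and $\lambda_j$ the longitude given by $R$. The map $\tau^{-q}$ identifies $E_M(L_q\cup J)$ with $Z$, and it takes $\mu_j$ to the slope $r_j(q)=\mu_j\pm q\lambda_j$. Thus $E_M(L_q)$ is the filling of $Z$ along the slopes $r_j(q)$. By Theorem \ref{thm_fill}, for large $q$ it is excellent and has volume greater than $n$. By Lemma \ref{lemma_prime}, it remains to show that $w(L_q)\to\infty$ when $\Sigma\ne S^2$.

Among the spanning annuli that meet $L_q$ in $k=w(L_q)$ points, choose one, $A$, that meets $J$ transversely in the least number $p$ of points. We have $p\ge1$. Otherwise, isotope $A$ to $\sigma\times I$ and project to $\Sigma$; each $\gamma_i$ is then homotopic to a loop missing $\sigma$, contrary to the choice of the $\gamma_i$. Regard $S=A\cap E_M(L_q\cup J)$ as a surface in $Z$. It is connected and two-sided, $\chi(S)=-(k+p)<0$, and its boundary curves on $\Theta_j$ have slope $r_j(q)$.

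We claim that $S$ is incompressible. The boundary of a compressing disc is null-homotopic in $M$, so it bounds a disc $\Delta\subset A$. This disc contains a point of $L_q\cup J$. Replace $\Delta$ by the compressing disc. The new spanning annulus has gained no points of $L_q$ or $J$ and has lost at least one. This contradicts the choice of $A$.

Next, $S$ is $\partial$-incompressible. In an irreducible manifold, a connected two-sided incompressible surface that is $\partial$-compressible along a boundary torus is an annulus (see the proof of \cite[Lemma 1.11]{Hat}). So a $\partial$-compressing disc would meet $\partial Z$ in an arc on $\partial M$. Its arc on $S$ then has both ends on one component of $\partial A$. This arc cuts off a disc $\Delta\subset A$ containing a point of $L_q\cup J$. Replace $\Delta$ by the $\partial$-compressing disc. The other boundary curve of $A$ is unchanged, so the result is a spanning annulus. Again this contradicts the choice of $A$.

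If $\Sigma$ is a torus, put $(\widehat Z,\widehat S)=(Z,S)$. Otherwise let $(\widehat Z,\widehat S)$ be the double of $(Z,S)$ along $\partial M$. Then $\widehat Z$ is hyperbolic with torus boundary, and it does not depend on $q$. Fix a horocusp at each $\Theta_j$. The double of an incompressible, $\partial$-incompressible surface is incompressible. Since $\chi(\widehat S)<0$, the surface $\widehat S$ is also $\partial$-incompressible. Some $\Theta_j$ contains at least $p/2m$ of its boundary curves, so Theorem \ref{thm_area} gives
\[
\frac{p}{2m}\operatorname{len}(r_j(q))\le6|\chi(\widehat S)|\le12(k+p).
\]
Since $p\ge1$, it follows that
\[
w(L_q)=k\ \ge\ \frac{1}{24m}\min_j\operatorname{len}(r_j(q))-1.
\]
The right side tends to infinity with $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_A}}\label{sec_proof_A}
Isotope $L$ into $\Sigma\times(\frac14,1)$. The pair $(X_J,L)$ is admissible. By Proposition \ref{prop_exc}, $L$ has a null band sum $L^*$ in $X_J$, with one band, that is excellent in $X_J$ and is $(n+1)$-similar to $L$ in $X_J$.

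The diffeomorphism $\tau^q$ of $X_J$ fixes $L$. Hence $L_q=\tau^q(L^*)$ is also a null band sum of $L$ with one band, and is also $(n+1)$-similar to $L$. These statements hold in $X_J$, and therefore in $M$. By Proposition \ref{prop_null} and Lemma \ref{lemma_vass}, $L_q$ is an $n$-replica of $L$, and the concordance has one birth and one saddle. For large $q$, Proposition \ref{prop_twist} gives the remaining properties.

For the last assertion, represent $\upsilon$ on a connected surface of genus $g$ and use Proposition \ref{prop_alex}. As $n$ grows the volumes are unbounded, so infinitely many virtual links are obtained.\hfill$\square$

\section{Prime satellite virtual links}\label{sec_sat}

We deduce Theorem \ref{thm_B} by taking a satellite of the link given by Theorem \ref{thm_A}. The point to check is that the width does not drop.

\subsection{Width of a satellite}

\begin{lemma}\label{lemma_sat}
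Let $K$ be a component of $L_1\subset\Sigma\times I$. Let $P$ be a knot in $N=N(K)$ that is homotopic to $K$ in $N$, and put $L_2=(L_1\sm K)\cup P$. Then $w(L_2)\ge w(L_1)$.
\end{lemma}

\begin{proof}
Assume $\Sigma\ne S^2$. Choose a spanning annulus $A$ that meets $L_2$ in $k=w(L_2)$ points and, subject to this, meets $\partial N$ transversely in the fewest curves. Suppose some curve is inessential on $\partial N$. An innermost such curve bounds a disc in $\partial N$ and, being null-homotopic, also a disc in $A$. Replacing the second disc by a push-off of the first removes curves and adds no points of $L_2$. So all the curves are essential on $\partial N$, and hence parallel.

Suppose first that they are meridians. Then each bounds a disc in $A$. Let $\Delta_1,\ldots,\Delta_r$ be the maximal such discs; the rest of $A$ lies outside $N$. Since $\pi_2(M)=0$, each $\Delta_i$ has the same algebraic intersection number with $P$ as a meridian disc of $N$, namely $\pm1$. So each $\Delta_i$ meets $P$. Replacing the $\Delta_i$ by disjoint meridian discs gives a spanning annulus that meets $L_1$ at most $k$ times.

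Now suppose that no curve is a meridian, and disregard $P$. If $A\cap N$ has a compressing disc in $N$, its boundary bounds a disc in $A$ that is not contained in $N$. Exchanging these discs removes curves from $A\cap\partial N$ and adds no points of $L_1\sm K$. We may thus assume that $A\cap N$ is incompressible in $N$. It has no disc components, so it consists of $\partial$-parallel annuli. Push these out of $N$. The resulting spanning annulus misses $K$ and meets $L_1\sm K$ at most $k$ times.
\end{proof}

\subsection{Proof of Theorem \ref{thm_B}}
Let $L_1$ be the $n$-replica of $L$ given by Theorem \ref{thm_A}. Let $K$ be a component of $L_1$, and let $N=N(K)$. Proposition \ref{prop_exc} gives a null band sum $P$ of $K$ in $N$ that is excellent in $N$ and is $(n+1)$-similar to $K$. Then $L_2=(L_1\sm K)\cup P$ is an $n$-replica of $L_1$, and hence of $L$. Since $P$ is homotopic to $K$ in $N$, the link $L_2$ is a satellite of $L_1$. By Lemma \ref{lemma_sat}, $w(L_2)>n$.

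The exterior $E_M(L_2)$ is the union of the excellent manifolds $E_M(L_1)$ and $E_N(P)$ along the torus $\partial N$. It is therefore irreducible and $\partial$-irreducible, and $\partial N$ is essential in it. We check that it is anannular. Isotope an incompressible proper annulus to meet $\partial N$ minimally, so that all curves of intersection are essential in both surfaces. If there is such a curve, then an outermost subannulus is incompressible and joins two different boundary components of one of the excellent pieces. This is impossible. So the annulus lies in one piece, where it is $\partial$-parallel. Lemma \ref{lemma_prime} now shows that $L_2$ is a minimal representative of a prime virtual link.\hfill$\square$

\section{Preservation of Seifert surfaces}\label{sec_seif}

This section proves Theorem \ref{thm_C}. As in Myers \cite{My19}, we modify a spine of the surface and then thicken it.

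\subsection{Seifert matrices}
For disjoint knots $K,K'\subset\Sigma\times I$, the linking number $\lk_\Sigma(K,K')$ is the class of $K'$ in $H_1(E(K),\Sigma_1)\cong\mathbb Z$. Let $a_1,\ldots,a_r$ be curves forming a basis of $H_1(F)$, with push-offs $a_i^\pm$. The \emph{Seifert matrices} of $F$ are $V^\pm=(\lk_\Sigma(a_i^\pm,a_j))$ \cite{BGH}. Two surfaces are \emph{concordant} if they are the ends of an embedding of $F\times I$ in $(\Sigma\times I)\times I$.

\begin{lemma}\label{lemma_seif}
Concordant Seifert surfaces have the same Seifert matrices in corresponding bases.
\end{lemma}

\begin{proof}
The curves $a_i^\pm$ and $a_j$ sweep out disjoint annuli. Let $W$ be the exterior of the first annulus. By excision, $H_1(W,\Sigma_1\times I)\cong\mathbb Z$ is generated by a meridian. The two ends of the second annulus represent the same element of this group.
\end{proof}

\subsection{Proof of Theorem \ref{thm_C}}
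Isotope $F$ into $\Sigma\times(\frac14,1)$, and write it as a disc with $1-\chi(F)\ge2$ thin $1$-handles. Let $B\subset\Sigma\times(\frac14,1)$ be a ball that meets $F$ in the disc. Put $X=X_J\sm\operatorname{int}B$. Then $F\cap X=T\times[-1,1]$, where $T$ is the union of the cores of the $1$-handles. The pair $(X,T)$ is admissible.

Choose $D$ disjoint from $F$. Choose $\beta_0$ to leave $T$ in a direction normal to $F$, and to arrive at $O$ tangentially to $D$ from outside. Proposition \ref{prop_exc} gives an excellent null band sum $T'$, with band $b$ and core $\beta$. The $[-1,1]$ direction along $T$ extends to a normal field on $b$, and then to a normal field on $D$. Use these fields to thicken $T\cup b\cup O$ and $D$, and set
\[
F^*=(F\cap B)\cup(T'\times[-1,1]),\qquad L^*=\partial F^*.
\]
Thicken each level of the ribbon concordance from $T$ to $T'$ by the same fields, and add $(F\cap B)\times I$. This gives a concordance from $F$ to $F^*$ in $X_J\times I$.

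The link $L^*$ is the band sum of $L$ formed with the discs $D\times\{\pm1\}$ and the bands $b\times\{\pm1\}$. The cores of these bands are homotopic to push-offs of $\beta_0$, so the band sum is null. A crossing change of $\beta$ is effected by sixteen crossing changes of $L^*$. Thus the $n+1$ families for $\beta$ give $n+1$ families for $L^*$. After any nonempty set of them is used, $b$ is isotopic in $E_X(T\cup O)$ to a band $b_0$ along $\beta_0$. The ball $(b_0\cup D)\times[-1,1]$ then guides an isotopy of the new surface to $F$. Hence $L^*$ is $(n+1)$-similar to $L$ in $X_J$.

Splitting $E_{X_J}(L^*)$ along $F^*$ gives the excellent manifold $E_X(T')$. The two copies of $F^*$ are joined in its boundary by annuli, so their boundary curves are essential. By Lemma \ref{lemma_glue}, $L^*$ is excellent in $X_J$.

Let $F'=\tau^q(F^*)$ with $q$ large. Since $\tau$ fixes $F$, the surface $F'$ is concordant to $F$. By Lemma \ref{lemma_seif}, it has the same Seifert matrices. As in Section \ref{sec_proof_A}, $\partial F'$ is an $n$-replica of $L$. Proposition \ref{prop_twist} gives the remaining properties.\hfill$\square$

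\section{Preservation of the group}\label{sec_group}

To prove Theorem \ref{thm_D}, we replace the trivial circle $O$ by a circle that runs around a spare handle of $\Sigma$ and lies above everything else. Section \ref{sec_group_alg} shows that the group is then unchanged, and Section \ref{sec_group_geom} arranges hyperbolicity. Recall from \cite{KK} that if $L$ represents $\upsilon$, then $G_\upsilon$ is the quotient of $\pi_1E(L)$ by the normal closure of $\pi_1\Sigma_1$.

\subsection{Band sums with an essential circle}\label{sec_group_alg}
Let $\Sigma$ have genus $g>g(\upsilon)$. By stabilizing, represent $\upsilon$ by a link $L\subset\Sigma\times(\frac14,\frac34)$ whose diagram misses a nonseparating simple closed curve $\sigma$. Put
\[
O=\sigma\times\{\tfrac78\},\qquad U=\sigma\times[\tfrac78,1].
\]
Choose an arc in $\Sigma$ from the diagram to $\sigma$ whose interior misses both. Lift it to an arc $\beta_0$ that rises from a component $K$ of $L$ to $O$. Let $\beta$ be any arc in $E(L\cup U)$ with the same ends as $\beta_0$. We write $L_\beta$ for the result of oriented surgery on $L\cup O$ along a band with core $\beta$. Either orientation of $O$, and any compatible twisting of the band, is allowed.

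\begin{lemma}\label{lemma_group}
Suppose that $\beta$ is homotopic rel endpoints to $\beta_0$ in $E(L\cup U)$, and is $(n+1)$-similar to $\beta_0$ there. Then the virtual link $\upsilon'$ represented by $L_\beta$ is concordant to $\upsilon$ by one birth and one saddle, and it satisfies \textup{(1)--(3)} of Theorem \ref{thm_D}.
\end{lemma}

\begin{proof}
The circle $O$ has no crossings in the diagram of $L\cup O$. As a virtual link, $L\cup O$ is therefore obtained from $\upsilon$ by a birth. A saddle then gives $L_\beta$.

The diagram of $L_{\beta_0}$ has only the crossings of $L$ and those coming from twists in the band. The latter can be removed from the Gauss diagram by first Reidemeister moves, starting at the end near $O$. So every $L_{\beta_0}$ represents $\upsilon$. A crossing change of $\beta$ is effected by four crossing changes of $L_\beta$, and (3) follows from Lemma \ref{lemma_vass}.

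Let $W_\beta\subset(\Sigma\times I)\times I$ be the exterior of the saddle cobordism from $L\cup O$ to $L_\beta$. It is obtained from $E(L\cup O)\times I$ by attaching a $2$-handle along two meridians joined by $\beta$. The homomorphism $\phi_{L\cup O}$ is trivial on this circle, so it extends over $W_\beta$. The extension restricts to $\phi_{L_\beta}$, because the two agree on meridians and on $\Sigma_1$. Put
\[
G(W_\beta)=\pi_1W_\beta/\langle\!\langle\pi_1\Sigma_1\rangle\!\rangle,\qquad \A(W_\beta)=H_1(W_\beta,\Sigma_1\times I;\Lambda).
\]
For a fixed orientation of $O$, the homotopy class of the attaching circle depends only on that of $\beta$. Hence $G(W_\beta)\cong G(W_{\beta_0})$, by a map preserving meridians, and $\A(W_\beta)\cong\A(W_{\beta_0})$.

Dually, $W_\beta$ is obtained from $E(L_\beta)\times I$ by attaching a $2$-handle along a circle $c$ around the band. In $E(L_\beta)$, this circle bounds the once-punctured torus $Q=\partial N(O)\sm\operatorname{int}N(\beta)$. Thus $c$ is a commutator $[\mu,\lambda]$, where $\lambda=U\cap Q$. The annulus $U$ gives a homotopy in $E(L_\beta)$ from $\lambda$ to $\sigma\times\{1\}$. So $\lambda$, and therefore $c$, is trivial in $G_{\upsilon'}$. It follows that $G(W_\beta)\cong G_{\upsilon'}$.

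Since $[L_\beta]=[L]\pm[\sigma]$, we have $\sigma\cdot[L_\beta]=0$, and so $\phi_{L_\beta}(\lambda)=1$. The pair of pants obtained by cutting $Q$ along $\lambda$ therefore lifts to the cover defined by $\phi_{L_\beta}$. Hence a lift of $c$ is homologous to a difference of two lifts of $\lambda$. Each of these is homologous into the preimage of $\Sigma_1$, through a lift of $U$. Thus $c$ is zero in $H_1(E(L_\beta),\Sigma_1;\Lambda_{L_\beta})$. By Lemma \ref{lemma_module}, $\A(W_\beta)\cong\A(\upsilon')$.

The same argument for $\beta_0$ gives $G(W_{\beta_0})\cong G_\upsilon$ and $\A(W_{\beta_0})\cong\A(\upsilon)$. This proves (1) and (2).
\end{proof}

\subsection{Handle additions}\label{sec_group_geom}
Lemma \ref{lemma_band} does not apply here, because $U$ gives an essential annulus in the exterior of $L\cup\beta\cup O$. We use the following theorem instead.

\begin{theorem}[Scharlemann--Wu {\cite[Theorem 3.4]{ScW}}]\label{thm_scw}
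Let $Y$ be excellent, and let $S$ be a component of $\partial Y$ of genus at least two. For all but finitely many isotopy classes of essential separating curves $\alpha\subset S$, attaching a $2$-handle to $Y$ along $\alpha$ gives an excellent manifold.
\end{theorem}

\begin{lemma}\label{lemma_handle}
If $\beta$ is excellent in $E_{X_J}(L\cup U)$, then the band can be chosen so that $L_\beta$ is excellent in $X_J$.
\end{lemma}

\begin{proof}
Let $H$ be a regular neighborhood of $\Sigma_1\cup U\cup\beta\cup K$. It is a collar of $\Sigma_1$ joined to the solid torus $N(K)$ by a tube around $\beta$. Its frontier $S$ has genus $g+1\ge2$. Removing $H$ and $N(L\sm K)$ from $X_J$ leaves the excellent manifold $Y=E_{X_J}(L\cup U\cup\beta)$. Let $c\subset S$ be a meridian of $\beta$. Let $\Delta\subset H$ be a meridian disc of $K$ disjoint from $c$.

On $S$, join a longitude of $K$ to a curve parallel to $O$ by a strip that runs once along the tube. Call the resulting curve $\kappa_0$, and let $\kappa_j$ be its image under the $j$-th power of the Dehn twist about $c$. Pushing $\kappa_j$ into $H$ gives a band sum $K_j$ of $K$ and $O$ along a band with core $\beta$.

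The curve $\kappa_j$ meets $\partial\Delta$ once. So a regular neighborhood of $\Delta\cup\kappa_j$ in $H$ is a solid torus with core $K_j$, and the rest of $H$ is a collar of $\Sigma_1$. These two pieces meet in a disc. Its boundary $\alpha_j$ bounds the once-punctured torus $Q_j\subset S$ that is a neighborhood of $\partial\Delta\cup\kappa_j$. It follows that the exterior of $(L\sm K)\cup K_j$ in $X_J$ is obtained from $Y$ by attaching a $2$-handle along the essential separating curve $\alpha_j$.

By Theorem \ref{thm_scw}, it is enough to show that the $\alpha_j$ are pairwise non-isotopic. They are the images of $\alpha_0$ under the powers of the Dehn twist about $c$. So it suffices to show that $c$ cannot be isotoped off $\alpha_0$. Suppose it can. An essential separating curve in $Q_0$ is parallel to $\partial Q_0$, so $c$ can be isotoped off $Q_0$, and hence off $\kappa_0$. But $c$ splits $H_1(S)$ as $H_1(\partial N(K))\oplus H_1(\Sigma)$. The components of $[\kappa_0]$ in this splitting are a longitude and $\pm[\sigma]$, and both are nonzero. This is a contradiction.
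\end{proof}

\subsection{Proof of Theorem \ref{thm_D}}
The boundary of $E_{X_J}(L\cup U)$ contains no sphere. By Lemma \ref{lemma_arc}, this manifold contains an excellent arc $\beta$ that is homotopic and $(n+1)$-similar to $\beta_0$. By Lemma \ref{lemma_handle}, we may choose $L^*=L_\beta$ to be excellent in $X_J$.

The map $\tau$ fixes $L$, $U$ and $\beta_0$. So $\tau^q(L^*)$ is a band sum of the same kind, and its core $\tau^q(\beta)$ satisfies the hypotheses of Lemma \ref{lemma_group}. For large $q$, Proposition \ref{prop_twist} shows that $\tau^q(L^*)$ is a minimal representative of a prime hyperbolic virtual link $\upsilon'$, with volume and width exceeding $n$. In particular, $g(\upsilon')=g$. Lemma \ref{lemma_group} gives the concordance and properties (1)--(3).\hfill$\square$

\section{Conclusion}

We end with a limitation and some questions. The links in our theorems cannot always be made alternating, a possibility raised in \cite[Section 6]{Chr}. Every crossing of an alternating virtual knot diagram is even, so its odd writhe is zero. The odd writhe is a concordance invariant \cite{BCG}, and it is nonzero for the virtual trefoil.

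Theorem \ref{thm_D} preserves the group. Can $\upsilon'$ be chosen welded equivalent to $\upsilon$? For which non-classical links can the group be preserved with $g=g(\upsilon)$?

Condition (R3) preserves the Vassiliev invariants derived from the Jones polynomial only up to a given order. Preserving the whole polynomial in Theorem \ref{thm_A}, for the unknot in $S^2\times I$, would require a hyperbolic knot with trivial Jones polynomial. The question may be more approachable when the genus is allowed to rise, as in Theorem \ref{thm_D}.

Finally, our proofs give no bound on the crossing number of the new link. It would be useful to know how fast it must grow with $n$.

\end{document}
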